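\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\m}{\mathbf{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\Large\textbf{A problem of Murakami and the Mahler measure of colored Jones polynomials}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In 2002 Murakami raised the problem of how the logarithmic Mahler measure of the $n$-th colored Jones polynomial of a knot grows with $n$. A formal computation for the figure-eight knot led him to the order $\log n$. We prove that the typical order and the average order are both $(\log n)^2$ for every knot whose Alexander polynomial has a zero other than a root of unity. This includes the figure-eight knot and all non-fibered alternating knots. The same conclusion holds for every hyperbolic knot which satisfies the AJ conjecture. The proof uses no asymptotic expansion of the kind appearing in the volume conjecture. We bound the Mahler measures from below by the heights of the transfer matrices of the recurrence of the colored Jones polynomials, and show that a set of roots of unity of positive logarithmic density contributes to these heights.
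\end{abstract}

{\footnotesize\noindent\textbf{Keywords}: colored Jones polynomial, Mahler measure, Alexander polynomial, $q$-difference equations, heights. \textbf{Mathematics Subject Classification (2020)}: 57K14, 11R06, 39A13, 11G50.}

\section{Introduction}

The logarithmic Mahler measure $\m(f)$ of a nonzero Laurent polynomial $f$ is the mean of $\log|f|$ over the unit circle, or over the unit torus if there are several variables. For the Alexander polynomial $\Delta$ of a knot $K\subset S^3$ it has a topological meaning: it is the growth rate of the homology torsion of the cyclic branched covers \cite{SW}. Much less is known about the colored Jones polynomials $J_n=J_{K,n}\in\Z[q^{\pm1}]$. Here $n\ge1$ is the dimension of the representation, and $J_n=1$ for the unknot.

The volume conjecture concerns the single value $J_n(e^{2\pi i/n})$. Murakami \cite{Mu} proposed to study the growth of $\m(J_n)$, which takes the whole unit circle into account. For the figure-eight knot he arrived at
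\begin{equation}\label{murakami}
2\pi\lim_{n\to\infty}\frac{\m(J_n)}{\log n}\overset{?}{=}1.4501\ldots
\end{equation}
by a computation which he explicitly marked as non-rigorous. The coefficient bounds of Garoufalidis and L\^e \cite{GL2} give $\m(J_n)\ll n$ for every knot. Champanerkar and Kofman \cite{CK} studied the different situation in which $n$ is fixed and the knot is twisted. We know of no growing lower bound for $\m(J_n)$ in the literature. The difficulty is cancellation: large values of $J_n$ on one part of the circle could be offset by small values elsewhere. This does happen for $(1-q)\cdots(1-q^n)$, which is exponentially large near $q=1$ and has Mahler measure zero.

We determine the order of $\m(J_n)$ under a condition which involves only the Alexander polynomial.

\begin{thm}\label{main}
Let $K$ be a knot whose Alexander polynomial has a zero in $\C^\times$ which is not a root of unity. There is a constant $C=C(K)$, and for every $\varepsilon>0$ there is a constant $c=c(K,\varepsilon)>0$, such that for all large $N$ we have
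\[ c(\log N)^2\le \m(J_{K,n})\le C(\log N)^2 \]
for all but at most $\varepsilon N$ integers $n\le N$. Moreover,
\[ \frac1N\sum_{n=1}^N\m(J_{K,n})\asymp_K(\log N)^2 . \]
\end{thm}

Since $\Delta(1)=1$, the hypothesis is equivalent to $\m(\Delta)>0$. Some hypothesis is needed. For a torus knot, Morton's formula \cite{Mo} writes $(q^n-1)J_n$ as a sum of $2n$ signed monomials, so that $\m(J_n)\le\log(2n)$.

\begin{cor}\label{cor}
If $K$ is the figure-eight knot or a non-fibered alternating knot, then $\m(J_{K,n})/\log n\to\infty$ along a set of integers of density one. In particular, \eqref{murakami} is false.
\end{cor}

There is a second criterion. The sequence $J_n$ satisfies a linear recurrence with coefficients in $\Z[q^n,q]$, see \cite{GL1}. Write a recurrence of least order, with coprime coefficients, as an operator $\mathcal A_K(y,q,L)$, where $y$ stands for $q^n$ and $L$ is the shift $n\mapsto n+1$. The polynomial $\mathcal A_K(y,1,L)$ is the \emph{characteristic polynomial} of $K$. We call a nonzero algebraic function $Z$ of $y$ \emph{monomial} if $Z^a=cy^b$ for some integers $a\ge1$, $b$ and some constant $c$. We call it \emph{torsion} if this holds with $c=1$.

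\begin{thm}\label{second}
The conclusions of Theorem \ref{main} hold for every knot whose characteristic polynomial has a root $L=L(y)$ which is not torsion. In particular, they hold for every hyperbolic knot which satisfies the AJ conjecture.
\end{thm}

The AJ conjecture \cite{Ga} identifies $\mathcal A_K(M^2,1,L)$ with the $A$-polynomial of $K$, up to a factor depending only on $M$. Counterexamples among Whitehead doubles were recently announced \cite{LLS}, but it is known for many knots, including all two-bridge knots of prime determinant \cite{LZ}.

Our results do not give the lower bound for every large $n$, nor do they show that $\m(J_n)/(\log n)^2$ converges. For a hyperbolic knot with $\m(\Delta)=0$, the hypothesis of Theorem \ref{second} has to be checked separately.

The paper is organized as follows. Section \ref{sec2} contains the upper bound and the definition of the transfer matrices, followed by a sketch of the argument. In Section \ref{sec3} we bound the size of these matrices in terms of Mahler measures. In Section \ref{sec4} we show that this size has order $(\log N)^2$ unless the recurrence is degenerate. Section \ref{sec5} derives the consequences of degeneracy, and the theorems are proved in Section \ref{sec6}.

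\section{Heights and recurrences}\label{sec2}

The knot is fixed from now on. Implied constants, and constants denoted by $C$, may depend on it. We put $e(\alpha)=\exp(2\pi i\alpha)$ and $F=\Q(y,q)$. Integrals without a domain are means over the unit circle or torus.

A nonzero vector or matrix $x$ over $\Q(q)$ or $F$ has a \emph{primitive} multiple $x^*$, whose entries are coprime elements of $\Z[q]$ resp.\ $\Z[y,q]$. Its \emph{height} is
\[ h(x):=\int\log\|x^*\|_2 . \]
Nonzero integer Laurent polynomials have nonnegative Mahler measure. Hence $h(x)\ge0$, and $h(x)\le\int\log\|x\|_2$ if the entries of $x$ are such polynomials. It follows that $h(x\otimes x')\le h(x)+h(x')$, and that deleting coordinates does not increase the height. Applying a fixed matrix over $F$, evaluated at $y=q^n$, increases the height by at most $O(1)$.

We use the following three theorems.
\begin{itemize}
\item (Boyd \cite{Bo}.) An integer Laurent polynomial of Mahler measure zero is a unit times a product of cyclotomic polynomials evaluated at monomials.
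\item (Ihara--Serre--Tate, see \cite{La}.) Let $Z\neq0$ be algebraic over $\overline\Q(y)$ and not torsion. Then the curve defined by its minimal polynomial has only finitely many points whose coordinates are both roots of unity. Thus, above all but finitely many roots of unity $y$, it has a point at which $Z$ is neither zero nor a root of unity.
\item (Amoroso--Zannier \cite{AZ}.) A nonzero algebraic number of degree at most $d$ over a cyclotomic field is either a root of unity or has logarithmic Weil height at least $c(d)>0$.
\end{itemize}

\subsection{The colored Jones polynomials}

Besides the existence of a recurrence, we need three facts about $J_n$. All of them are stated in \cite{GL2}.

First, Habiro \cite{Ha} proved that there are $H_k\in\Z[q^{\pm1}]$, with $H_0=1$, such that
\begin{equation}\label{habiro}
J_n(q)=\sum_{k\ge0}H_k(q)\prod_{j=1}^k\left(q^n+q^{-n}-q^j-q^{-j}\right).
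\end{equation}
In particular $J_1=1$, $J_n(1)=1$, and
\begin{equation}\label{cong}
J_n\equiv J_{n'}\pmod{q^{n-n'}-1}.
\end{equation}

Second, by Bar-Natan and Garoufalidis \cite{BG} and Rozansky \cite{Ro}, there is a series $f\in\Q[y^{\pm1},1/\Delta(y)][[q-1]]$ such that
\begin{equation}\label{loop}
f(y,1)=1/\Delta(y),\qquad f(q^n,q)=J_n(q)\quad\text{in }\Q[[q-1]]\text{ for all }n\ge1 .
\end{equation}

Third, there is the $R$-matrix state sum. Put $(z;q)_k=\prod_{j=0}^{k-1}(1-zq^j)$. Then $J_n$ is a sum of $n^{O(1)}$ terms. Each term is a signed power of $q$ times a product of $O(1)$ factors $\binom{i}{k}_q$ and $(q^j;q)_k$ with $i,k<n$. All exponents occurring in $J_n$ are $O(n^2)$.

\begin{lem}\label{upper}
For every knot and all $N\ge2$ we have $\int\log\max_{n\le N}|J_n|\ll(\log N)^2$.
\end{lem}

\begin{proof}
For $|z|\le1$ and $0<r<1$ we have
\begin{equation}\label{basic}
|1-rz|^2-r|1-z|^2=(1-r)(1-r|z|^2)\ge0 .
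\end{equation}
Take $r=\exp(-1/N)$ and $q=e(\alpha)$, and expand $\log(1-rzq^j)$ in a power series. For $|z|=1$ and $k\le N$ this gives
\[ \log|(z;q)_k|\le\frac12+\sum_{l\ge1}\frac{r^l}{l}\min\left\{N,\frac1{|\sin\pi l\alpha|}\right\}. \]
Up to a signed power of $q$, the $q$-binomial coefficients are the coefficients of the polynomials $z\mapsto(z;q)_i$. They therefore obey the same bound. The integral of the right hand side over $\alpha$ is $\ll(\log N)^2$.
\end{proof}

\subsection{Transfer matrices}

Suppose that a polynomial identity between $q,q^n,J_n,\dots,J_{n+k}$ holds for infinitely many $n$. By \eqref{cong}, its value at any $n'\ge1$ is divisible by infinitely many of the polynomials $q^{n-n'}-1$. Hence the identity holds for all $n'\ge1$.

We identify sequences which agree for large $n$, and regard $a\in F$ as the sequence $a(q^n,q)$. By the last paragraph, in the ring generated by $F$ and the shifts of $J$, an element which vanishes infinitely often is zero. This ring thus has a field of fractions $\KK$, whose elements are again sequences in $\Q(q)$.

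For $k\ge1$, the $F$-span of the sequences $J_{n+kj}$, $j\ge0$, has finite dimension. Fix a value $k=\kappa$ for which the dimension is least. Denote this span by $\mathcal M$ and its dimension by $d$. Let $\sigma$ be the automorphism $n\mapsto n+\kappa$ of $\KK$, so that $\sigma y=q^\kappa y$. Then $\sigma\mathcal M=\mathcal M$, and the entries of the column vector
\[ v_n:=(J_n,J_{n+\kappa},\dots,J_{n+(d-1)\kappa})^{\mathsf T} \]
form a basis of $\mathcal M$. There are coprime $a_j\in\Z[y,q]$ with $a_0a_d\ne0$ such that
\begin{equation}\label{rec}
\sum_{j=0}^da_j(q^n,q)J_{n+\kappa j}=0\qquad(n\ge1).
\end{equation}
We put $P(y,q,L):=\sum_ja_j(y,q)L^j$.

Let $A\in\mathrm{GL}_d(F)$ be the companion matrix defined by $\sigma v=Av$. The \emph{transfer matrices} are
\[ T_t:=\sigma^{t-1}(A)\cdots\sigma(A)A,\qquad\text{so that}\qquad v_{n+\kappa t}=T_t(q^n,q)v_n\quad(n\ge n_0). \]
Here $n_0$ is chosen so that $a_0a_d(q^n,q)\ne0$ for all $n\ge n_0$. If $r_t$ is the first row of $T_t$, then the rows of $T_t$ are $r_t,\dots,r_{t+d-1}$, and $r_{t+1}=\sigma(r_t)A$.

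\begin{lem}\label{scalar}
A matrix over $F$ which has $v\in\KK^d$ as an eigenvector is scalar.
\end{lem}

\begin{proof}
The eigenvalue lies in $\mathcal E=\{\lambda\in\KK:\lambda\mathcal M\subset\mathcal M\}$. This is a finite field extension of $F$, and $\sigma\mathcal E=\mathcal E$. Since the entries of $v$ are independent over $F$, it suffices to show that $\mathcal E=F$.

If $\lambda\in\KK$ is algebraic over $\Q(q)$, then its minimal polynomial has the root $\lambda_n\in\Q(q)$ for large $n$. So $\Q(q)$ is algebraically closed in $\mathcal E$, and $\mathcal E$ is the function field of a geometrically irreducible cover of the $y$-line, of degree $k$, say. The branch locus is finite and invariant under $y\mapsto q^\kappa y$, hence contained in $\{0,\infty\}$. The cover therefore has genus zero, and has a single point, necessarily rational, above each of $0$ and $\infty$. Thus $\mathcal E=\Q(q)(z)$ with $z^k=c(q)y$ and $c\ne0$. Then $c(q)q^n$ is a $k$-th power in $\Q(q)$ for all large $n$, which forces $k=1$.
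\end{proof}

\subsection{The underlying heuristics}

This subsection is only a guide, and is not used in the proofs. Let $q=e(a/\nu+\eta)$ with $\eta$ small. A block of $\nu$ steps of the recurrence is then close to $T_\nu(y,e(a/\nu))$. The eigenvalues of this matrix depend only on $y^\nu$, which moves once around the unit circle in about $1/(\nu^2|\eta|)$ blocks. If some eigenvalue leaves the unit circle, we expect $\log|J_n|$ to have this order. Summing over fractions gives
\[ \sum_{\nu\le N}\varphi(\nu)\int_{1/(\nu N)}^{1/\nu^2}\frac{\mathrm d\eta}{\nu^2\eta}\asymp(\log N)^2 . \]
The order in \eqref{murakami} is that of the term $\nu=1$. The number $1/(\nu^2|\eta|)$ is essentially a partial quotient of $a/\nu+\eta$. The picture thus agrees with the work of Bettin and Drappeau \cite{BD}, who relate the Kashaev invariant of the figure-eight knot to sums of partial quotients.

To avoid the problem of cancellation, we never estimate a value of $J_n$ from below. Instead we recover $T_t$ by interpolation from the vectors $v_n$, so that small Mahler measures force $T_t$ to be small. This is in the spirit of Chudnovsky's theorem on $G$-functions and of its $q$-analogue by Di Vizio \cite{DV2}. Norms of matrices, unlike values of $J_n$, can be bounded from below by eigenvalues. Congruences between roots of unity then transport one non-monomial eigenvalue to many orders $\nu$, and the Amoroso--Zannier theorem makes the contribution of each order uniformly positive.

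\section{The size of the transfer matrices}\label{sec3}

Using the operator norm, put
\[ U_t(\alpha):=\int_0^1\log\|T_t(e(x),e(\alpha))\|\,\mathrm dx,\qquad \UU(N):=\max_{1\le t\le N}\int_0^1U_t(\alpha)\,\mathrm d\alpha . \]
The goal of this section is the following estimate.

\begin{prop}\label{size}
We have $\UU(N)\ll(\log N)^2$. Moreover, let $\varepsilon>0$, let $N$ be large in terms of $\varepsilon$, and let $H\ge\log N$. If $\m(J_n)\le H$ for at least $\varepsilon N$ integers $n\le N$, then $\UU(\sqrt N)\ll_\varepsilon H$.
\end{prop}

\subsection{From Mahler measures to heights}

We use the Wronskian argument familiar from the $abc$ theorem for function fields \cite{BM}.

\begin{lem}\label{abc}
There is an integer $C_0$, depending only on $d$, such that for every fixed $k\ge1$ and all large $n$,
\[ h(v_n)\ll_k\sum_{|j|\le C_0}\m(J_{n+\kappa kj})+\log n . \]
\end{lem}

\begin{proof}
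By the choice of $\kappa$, the sequences $J_{n+\kappa kj}$, $0\le j<d$, form a basis of $\mathcal M$. So there is a relation
\[ \sum_{j\in S}g_j(n)=0,\qquad g_j(n)=\tilde a_j(q^n,q)J_{n+\kappa kj},\qquad 0\neq\tilde a_j\in\Z[y,q], \]
with $\{0,d\}\subset S\subset\{0,\dots,d\}$. It is unique up to a factor in $F$. We have $\gcd S=1$, since otherwise the step $\kappa k\gcd S$ would give a span of dimension less than $d$.

We claim that for large $n$, every proper subfamily of the polynomials $g_j(n)$ is linearly independent over $\Q$. The corresponding sequences are independent. Hence there is a finite set of indices $n'$ at which no nontrivial rational relation holds simultaneously. By \eqref{cong}, a relation at $n$ holds at each $n'$ modulo $q^{n-n'}-1$. If $n$ is large, it then holds at each $n'$ exactly. This proves the claim.

Let $\partial=q\,\mathrm d/\mathrm dq$, and let $W$ be the Wronskian, with respect to $\partial$, of all but one of the $g_j=g_j(n)$. Then $0\ne W\in\Z[q^{\pm1}]$, and up to sign $W$ does not depend on the omitted index. Therefore
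\[ |W|\max_{j\in S}|g_j|\le d!\prod_{j\in S}\max_{0\le i<d}|\partial^ig_j| . \]
If $g\neq0$ is a Laurent polynomial with exponents $O(n^2)$, then $\partial g/g$ is a constant of size $O(n^2)$ plus $O(n^2)$ terms $q/(q-z)$. Thus $\int|\partial g/g|^{1/2}\ll n^2$, and $\int\log^+|\partial g/g|\ll\log n$ by concavity. We apply this to the nonzero derivatives of the $g_j$. Since $\m(W)\ge0$, we obtain
\[ \int\log\max_{j\in S}|g_j|\le\sum_{j\in S}\m(J_{n+\kappa kj})+O_k(\log n). \]

The same bound follows for the heights of the pairs $(J_n,J_{n+\kappa kj})$, $j\in S$. As $\gcd S=1$, each ratio $J_{n+\kappa ki}/J_n$ with $i<d$ is a product of $O(1)$ ratios $(J_{n'+\kappa kj}/J_{n'})^{\pm1}$, where $j\in S$ and $n'=n+\kappa kl$ with $l=O(1)$. This bounds the height of $(J_{n+\kappa ki})_{0\le i<d}$. The vector $v_n$ is its image under a matrix over $F$ which depends only on $k$.
\end{proof}

\subsection{Interpolation}

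The first lemma is a zero estimate of Shidlovsky's type. For a set $\mathcal N$ of integers $n\ge n_0$, write $\mathcal N^+=\{n+\kappa i:n\in\mathcal N,\ 0\le i<d^2\}$.

\begin{lem}\label{zero}
Let $w=v$ or $w=v\otimes v$, and let $Y$ be a row vector over $\Q(q)[y]$ of degree at most $R$, where $R\geq 1$. If $\#\mathcal N\ge CR$ and $Y(q^n)w_n=0$ for all $n\in\mathcal N^+$, then $Yw=0$ in $\KK$.
\end{lem}

\begin{proof}
We have $\sigma w=A'w$, with $A'=A$ or $A'=A\otimes A$. Assume $Y\neq0$, and put $Y_0=Y$ and $Y_{i+1}=\sigma(Y_i)A'$. Then
\[ Y_i(q^n)w_n=Y(q^{n+\kappa i})w_{n+\kappa i}. \]
The $F$-span $\mathcal W$ of all $Y_i$ has a basis $Y_0,\dots,Y_{k-1}$ with $k\le d^2$. The map $Y'\mapsto\sigma(Y')A'$ is a bijection of $\mathcal W$.

Let $\mathcal W(n)$ be the set of values at $y=q^n$ of those elements of $\mathcal W$ which are regular there. This is a $k$-dimensional space over $\Q(q)$, and $\mathcal W(n+\kappa)A'(q^n)=\mathcal W(n)$ for $n\ge n_0$. Some maximal minor of the basis is a nonzero rational function of degree $O(R)$ in $y$. It is therefore nonzero at $y=q^n$ for some $n\in\mathcal N$. For this $n$ we get $\mathcal W(n)w_n=0$. The same then holds for $n+\kappa,n+2\kappa,\dots$, so $Yw$ vanishes infinitely often.
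\end{proof}

The second lemma rests on the equality of the heights of a subspace and of its annihilator, as in \cite{BV}.

\begin{lem}\label{dual}
Let $S\in\Z[y,q]^k$ be primitive, of degree at most $R$ in $y$, where $R\ge 1$. Consider finitely many equations $Y(q^{n_i})\cdot z_i=0$, with $0\ne z_i\in\Q(q)^k$, for an unknown $Y\in\Q(q)[y]^k$ of degree less than $2R$. If the solutions are exactly those $Y$ which lie in $FS$, then
\[ R\,h(S)\le\sum_i\left(h(z_i)+\tfrac12\log(2R)\right). \]
\end{lem}

\begin{proof}
The solution space has the basis $y^jS$, $0\le j<R'$, where $R'=2R-\deg_yS\ge R$. Let $\Pi$ be the exterior product of the coefficient vectors of this basis. The basis stays independent modulo every prime element of $\Z[q]$, so $\Pi$ is primitive.

Fix $q$ on the unit circle. For a monic polynomial $g(y)$, Jensen's inequality gives
\[ \int|g|^2\|S\|_2^2\ge\exp\int\log\|S\|_2^2 , \]
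where the integrals are over $y$. This is a lower bound for the squared distance from $y^jS$ to the span of its predecessors. Multiplying these distances and integrating the logarithm over $q$, we find $h(\Pi)\ge R'h(S)$.

On the other hand, up to signs and the order of the coordinates, $\Pi$ is proportional to the exterior product of a maximal independent set of the equations. The $i$-th equation has the coefficient vector $(q^{n_ij}z_i^*)_{0\le j<2R}$, of norm $\sqrt{2R}\,\|z_i^*\|_2$. Hadamard's inequality finishes the proof.
\end{proof}

\begin{lem}\label{heights}
Let $t\ge1$.
\begin{enumerate}
\item[(i)] If $h(v_n)\le H$ and $h(v_{n+\kappa t})\le H$ for at least $Ct$ integers $n\ge n_0$, then $h(T_t)\ll H+\log(2t)$.
\item[(ii)] If $r=\sum_{j=0}^tc_jr_j$ with integers $c_j\ll t$, then $h((r,1))\ll(\log2t)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\hat a=\prod_{j<t}\sigma^ja_d$. Choose $R\asymp t$ so that $\hat a$ and the polynomial matrices $\hat aT_j$, $j\le t$, have degree at most $R$ in $y$.

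(i) Let $\mathcal N$ consist of $\lceil Ct\rceil$ of the given integers. For a matrix $Y$ of degree less than $2R$, impose the equations
\[ Y(q^n)v_n\wedge v_{n+\kappa t}=0\qquad(n\in\mathcal N^+). \]
These are $O(t)$ scalar equations of the type in Lemma \ref{dual}, with $h(z_i)\le2H+O(1)$. Each coordinate of $Yv\wedge\hat aT_tv$ is a row of degree at most $3R$ applied to $v\otimes v$. By Lemma \ref{zero}, the equations are equivalent to $T_t^{-1}Yv\wedge v=0$ in $\KK$. By Lemma \ref{scalar}, this means that $Y\in FT_t$. Now apply Lemma \ref{dual} with $S=T_t^*$.

(ii) Let $\mathcal N$ consist of the first $\lceil Ct\rceil$ integers $n\geq n_0$. Impose the equations $Y(q^n)\cdot z_n=0$ for $n\in\mathcal N^+$, where
\[ z_n=\Big(v_n,\ \sum_jc_jJ_{n+\kappa j}\Big). \]
By Lemma \ref{upper} we have $h(z_n)\ll(\log2t)^2$. Write $Y=(Y',Y'')$, and apply Lemma \ref{zero} to $\hat a(Y'+Y''r)$. As the entries of $v$ are independent, the equations are equivalent to $Y\in F(r,-1)$. Lemma \ref{dual} gives the claim.
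\end{proof}

\subsection{Denominators}

Write $a_j=\sum_ia_{ij}(q)y^i$. Fix a multiple $\kappa_0$ of $\kappa$ which is divisible by the order of every root of unity at which some nonzero $a_{ij}$ vanishes. Let $D_t$ be the least common denominator, in $\Z[y^{\pm1},q^{\pm1}]$, of the entries of $T_0,\dots,T_t$. The next lemma says that $D_t$ is almost entirely cyclotomic. It may be compared with the theorem of Corvaja and Zannier \cite{CZ} on integral quotients of recurrences.

\begin{lem}\label{denom}
For $t\ge2$ we have $\m(D_t)\ll(\log t)^2$. Up to a unit, $D_t=\Phi_t\Gamma_tE_t$, where
\begin{itemize}
\item $\Phi_t(q)$ is a product of $O(t)$ cyclotomic divisors of $q^{\kappa_0}-1$;
\item $\Gamma_t$ is a product of cyclotomic polynomials in monomials $y^aq^b$ with $a\ne0$;
\item $E_t$ is a product of $O((\log t)^2)$ factors $\sigma^jB$, where $B$ is a prime divisor of $a_d$ with $\m(B)>0$.
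\end{itemize}
Apart from elements of $\Z[q]$, only finitely many primes divide some $E_t$, and their multiplicities are bounded.
\end{lem}

\begin{proof}
We have $D_t\mid\prod_{j<t}\sigma^ja_d$, so $D_t$ has $O(t)$ prime divisors. It is the least common denominator of $r_0,\dots,r_{t+d-1}$. Fix one of its prime divisors, and consider the integer vectors $(c_j)$ for which $r=\sum c_jr_j$ has a pole of less than the full order there. For a nonconstant prime they lie in a proper rational subspace. For a rational prime $p$ they lie in a proper subspace modulo $p$, and $p$ belongs to a fixed finite set. Hence there are $c_j\ll t$ for which $r$ has denominator exactly $D_t$. Lemma \ref{heights} (ii) gives $\m(D_t)\le h((r,1))\ll(\log t)^2$. The factorization now follows from Boyd's theorem.

Let $B\mid a_d$ be a prime with $\m(B)>0$ which is not associated to an element of $\Z[q]$. The primes $\sigma^jB$ are pairwise non-associated. So each of them divides only finitely many $\sigma^i(a_0a_d)$, and has bounded multiplicity in the $D_t$. For all $j\ge j_0$, say, the matrix $A$ is invertible over the local ring at $\sigma^jB$. Suppose that $\sigma^jB$ is a pole of $r_t$ for some $j\ge j_0$. From $r_{t+1}=\sigma(r_t)A$ we see that $\sigma^{j+i}B$ is a pole of $r_{t+i}$ for all $i\ge0$. Then $\m(D_{t+i})\ge i\,\m(B)$, which is impossible for large $i$.
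\end{proof}

\begin{proof}[Proof of Proposition \ref{size}]
Since $\int\log^+\|r_t\|_2\le h((r_t,1))$, Lemma \ref{heights} (ii) gives
\begin{equation}\label{Uplus}
\int U_t^+\ll(\log2t)^2 .
\end{equation}
This proves the first claim.

Let $\beta(\alpha)=\int_0^1\log|\det A(e(x),e(\alpha))|\,\mathrm dx$. The corresponding mean for $T_t$ is $t\beta$. Hence $t\beta\le dU_t$, and $t\int\beta\ge-d\,\m(D_t)$. Letting $t\to\infty$ we find that $\int\beta^+=0$ and $\int\beta\ge0$, so $\beta=0$ almost everywhere. We now use $T_{t+s}=\sigma^t(T_s)T_t$ and $\|T^{-1}\|\le\|T\|^{d-1}/|\det T|$. They show that almost everywhere
\begin{equation}\label{subadd}
U_t\ge0,\qquad U_{t+s}\le U_t+U_s,\qquad U_t\le U_{t+s}+(d-1)U_s .
\end{equation}
If $T_t^*=\lambda T_t$, then $d\int\log|\lambda|=\m(\det T_t^*)\ge0$. Consequently $\int U_t\le h(T_t)$.

Assume the hypothesis of the second claim. Split $[1,N]$, apart from $O_\varepsilon(1)$ integers, into progressions of difference $\kappa$ and of a large length $l=l(\varepsilon)$. In $\gg_\varepsilon N$ of them, the integers with $\m(J_n)\le H$ have density at least $\varepsilon/2$. By Szemer\'edi's theorem \cite{Sz}, in each of these progressions such integers contain a subprogression of length $2C_0+1$, with difference $\kappa k$ for some $k\le l$. We apply Lemma \ref{abc} to the middle terms. This yields a set $\mathcal N\subset[n_0,N]$ of size at least $\varepsilon'N$, with $\varepsilon'=\varepsilon'(\varepsilon)>0$, on which $h(v_n)\ll_\varepsilon H$.

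Let $k_0=\lceil4/\varepsilon'\rceil$ and $1\le t\le\sqrt N$. The sets $\mathcal N+\kappa jt$, $0\le j\le k_0$, lie in $[1,2N]$, and their sizes add up to at least $4N$. So two of them have $\gg_\varepsilon N$ common elements. Lemma \ref{heights} (i) then gives $\int U_{jt}\le h(T_{jt})\ll_\varepsilon H$ for some $1\le j\le k_0$. By \eqref{subadd} we get $\int U_{k_0!t}\ll_\varepsilon H$. Every integer up to $\sqrt N$ has the form $k_0!t+s$ with $0\le t\le\sqrt N$ and $0\le s<k_0!$. Another use of \eqref{subadd} finishes the proof.
\end{proof}

\section{Curvature at roots of unity}\label{sec4}

Call $\nu$ \emph{admissible} if $\nu>1$ and $\gcd(\nu,\kappa_0)=1$. In this section $\nu$ is always admissible, $\zeta$ is a primitive $\nu$-th root of unity, and $\xi=\zeta^\kappa$. The matrix
\[ C_\zeta(y):=T_\nu(y,\zeta) \]
is the \emph{curvature} of the recurrence at $\zeta$, in the terminology of \cite{DV1}. It is invertible, and $T_{j\nu}(y,\zeta)=C_\zeta^j$. We call $\nu$ \emph{monomial}, resp.\ \emph{torsion}, if all eigenvalues of $C_\zeta$ are. By Galois conjugation, this does not depend on the choice of $\zeta$.

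We call the recurrence \emph{degenerate} if there are integers $u,u'\ge1$ with the following property. For all admissible $\nu$, every $\ell$ such that $\ell^\nu$ is an eigenvalue of $C_\zeta$ satisfies
\begin{equation}\label{degen}
\ell^u=\omega y^b\qquad\text{with }\omega^\nu=1,\ b\in\Z,\ |b|\le u' .
\end{equation}

\begin{prop}\label{lower}
If the recurrence is not degenerate, then $\UU(N)\gg(\log N)^2$ for all large $N$.
\end{prop}

\subsection{Growth near a root of unity}

Let $\theta(\zeta)$ be the mean over $|y|=1$ of the logarithm of the spectral radius of $C_\zeta(y)$. Let $\theta_\nu$ be the average of $\theta(\zeta)$ over the primitive $\nu$-th roots of unity.

If $B$ divides some $\sigma^ja_d$, then the leading coefficient of $B(y,\zeta)$ is a nonzero element of $\Z[\zeta]$ with bounded conjugates. Its norm is at least $1$ in absolute value, so
\begin{equation}\label{liouville}
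-C\nu\le\m(B(\cdot,\zeta))\le C .
\end{equation}

\begin{lem}\label{one}
The matrix $C_\zeta$ has the eigenvalue $1$, and $0\le\theta(\zeta)\ll\nu^2$.
\end{lem}

\begin{proof}
Replace $q^n$ by $q^nz$ in \eqref{habiro}. The factors with $j\equiv n\pmod\nu$ vanish at $(z,q)=(1,\zeta)$, so the series converges to an element $\mathcal J_n$ of $\C[[z-1,q-\zeta]]$. For $k\geq0$ we have $\mathcal J_n(q^{\nu k},q)=J_{n+\nu k}(q)$. Hence $\sum_ja_j(q^nz,q)\mathcal J_{n+\kappa j}$ is divisible by all of the primes $z-q^{\nu k}$, and so it is zero.

Now put $q=\zeta$. The sequence $k\mapsto\mathcal J_{\kappa k}(y,\zeta)$ solves the specialized recurrence and has period $\nu$. It is nonzero, because $\mathcal J_1(1,\zeta)=1$ and $\gcd(\kappa,\nu)=1$. This gives the eigenvalue $1$, and hence $\theta(\zeta)\ge0$. The upper bound follows from $\theta(\zeta)\le\nu\int\log\|A(y,\zeta)\|$ and \eqref{liouville}.
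\end{proof}

We next show that a large value of $U_t$ at a rational point persists on a set of definite measure. This is an inequality of Remez type. Put
\[ w_t(\alpha):=\int_0^1\log\|(D_tT_t)(e(x),e(\alpha))\|\,\mathrm dx-\log|\Phi_t(e(\alpha))| . \]
The mean of $\log|\Gamma_t|$ over $y$ vanishes. Hence Lemma \ref{denom} and \eqref{liouville} give
\begin{equation}\label{wU}
w_t\le U_t+C(\log t)^2\quad\text{a.e.},\qquad w_t(a/\nu)\ge U_t(a/\nu)-C\nu(\log t)^2
\end{equation}
for $\gcd(a,\nu)=1$. In particular $\int w_t^+\ll(\log t)^2$, by \eqref{Uplus}.

\begin{lem}\label{spread}
Let $t$ be large and $t^{-1/4}\le\rho\le1/(2\kappa_0\nu)$. Let $I$ be the closed interval of radius $\rho$ about a reduced fraction $a/\nu$. If $w_t(a/\nu)\ge\lambda\ge1$, then the set of $\alpha\in I$ with $w_t(\alpha)>\lambda/2$ has measure $\gg\lambda/t^2$.
\end{lem}

\begin{proof}
Let $P_\delta$, $0<\delta\le1/2$, be the Poisson kernel of radius $\exp(-\delta)$. Thus $P_\delta(x)\ll\delta/(\delta^2+x^2)$ for $|x|\le1/2$. A polynomial $g$ of degree $k$ satisfies
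\[ \log|g|\le P_\delta*\log|g|+k\delta \]
on the unit circle. Indeed, after reflection we may assume that $g$ has no zeros in the open disc, and then this is \eqref{basic}.

We apply this to linear functionals of the matrix $D_tT_t$, whose exponents in $q$ range over an interval of length $O(t^2)$. The $O(t)$ zeros of $\Phi_t$ are at distance $\gg\rho$ from $e(I)$. So on $I$, convolution with $P_\delta$ increases $\log|\Phi_t|$ by at most $O(t\delta/\rho)$. Altogether,
\begin{equation}\label{poisson}
w_t(\alpha)\le(P_\delta*w_t)(\alpha)+Ct^2\delta\qquad(\alpha\in I).
\end{equation}
The choice $\delta=1/t$ shows that $w_t\le Ct(\log t)^2$ on $I$.

The upper semicontinuous function $w_t(\alpha)-t^{3/2}|\alpha-a/\nu|$ therefore attains its maximum on $I$ at a point $\alpha_1$ with $|\alpha_1-a/\nu|\le\rho/2$. Put $s=w_t(\alpha_1)$. Then $s\ge\lambda$, and $w_t(\alpha)\le s+t^{3/2}|\alpha-\alpha_1|$ on $I$. Let $\Omega=\{\alpha\in I:w_t(\alpha)>s/2\}$. We use \eqref{poisson} at $\alpha_1$, and split the circle into $\Omega$, $I\setminus\Omega$ and the complement of $I$. This gives
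\[ s\le\frac s2+\frac{Cs|\Omega|}{\delta}+C\delta\left(t^{3/2}\log\frac1\delta+\frac{(\log t)^2}{\rho^2}+t^2\right). \]
Take $\delta=cs/t^2$ with a small constant $c>0$. The last term is then at most $s/4$, and so $|\Omega|\gg\delta\gg\lambda/t^2$.
\end{proof}

\begin{lem}\label{sum}
For large $M$ we have
\[ \sum_{\nu\le M}\frac{\varphi(\nu)}{\nu^2}\,\theta_\nu^2\ll1+\frac{\UU(2M^{24})}{\log M}\ll\log M . \]
\end{lem}

\begin{proof}
Let $U^*=\max_{t\le M^{24}}U_t$. Averaging the last inequality of \eqref{subadd} over $s\le M^{24}$ gives $\int U^*\le2d\,\UU(2M^{24})$.

Let $M^{20}\le\lambda\le M^{21}$. Suppose that $\nu\le M$ and that $\zeta=e(a/\nu)$ has $\theta(\zeta)\ge1/M$. Put $t=\nu\lceil4\lambda/\theta(\zeta)\rceil$. By Lemma \ref{one},
\[ M^{12}\le t\le5\lambda\nu/\theta(\zeta)\le M^{24}. \]
A norm is at least the spectral radius, so $U_t(a/\nu)\ge4\lambda$. Hence $w_t(a/\nu)\ge3\lambda$ by \eqref{wU}. Lemma \ref{spread} with $\rho=M^{-3}$, together with \eqref{wU}, shows that $U^*>\lambda$ on a set of measure $\gg\theta(\zeta)^2/(\lambda\nu^2)$ within distance $M^{-3}$ of $a/\nu$. These sets are disjoint for distinct fractions. Integrating over $\lambda$, we obtain
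\[ \int U^*\gg\log M\sum_{\nu\le M}\frac1{\nu^2}\sum_{\zeta:\ \theta(\zeta)\ge1/M}\theta(\zeta)^2 . \]
The omitted $\zeta$ would add only $O(1)$ to the double sum. The first inequality now follows by Cauchy--Schwarz, and the second from Proposition \ref{size}.
\end{proof}

\subsection{A uniform gap}

The matrices $C_\zeta(\xi y)$ and $C_\zeta(y)$ are conjugate by $A(y,\zeta)$. Thus $\chi_\zeta:=\det(Z-C_\zeta)$ depends on $y$ only through $X=y^\nu$. The polynomial
\[ \Psi_\zeta(X,Z):=\chi_\zeta\prod_{k=0}^{\nu-1}a_d(\xi^ky,\zeta)^d \]
lies in $\Z[\zeta][X,Z]$, and its degree is bounded independently of $\nu$. Let $g_\zeta(X)$ be the monic least common denominator of the coefficients of $\chi_\zeta$. Then $\Xi_\zeta:=g_\zeta\chi_\zeta$ also has bounded degree.

\begin{lem}\label{gap}
Suppose that $\nu$ is not a prime power. Then $\Xi_\zeta\in\Z[\zeta][X,Z]$ and $\m(\Xi_\zeta)\le d\,\theta(\zeta)$. If moreover $\nu$ is not torsion, then $\theta_\nu\gg1$.
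\end{lem}

\begin{proof}
Let $\val$ be the Gauss valuation of $\Q(\zeta)(y)$ at a prime of $\Z[\zeta]$, or the order of vanishing at a point $y\ne0$ which is not a root of unity. Extend it to the algebraic closure. As $\nu$ is not a prime power, $\zeta^{\kappa_0}-1$ is a unit. So $\Phi_t(\zeta)\Gamma_t(y,\zeta)$ has valuation zero, and by Lemma \ref{denom} we have $\val D_{j\nu}(y,\zeta)=o(j)$ as $j\to\infty$. The entries of $D_{j\nu}(y,\zeta)C_\zeta^j$ have nonnegative valuation. It follows that $\val Z\ge0$ for every eigenvalue $Z$ of $C_\zeta$.

Hence all nonzero roots of $g_\zeta$ are roots of unity, and $\Xi_\zeta$ has integral coefficients. By Jensen's formula, $\m(\Xi_\zeta)$ is the mean of $\sum\log^+|Z|$, the sum being over the eigenvalues. This is at most $d\,\theta(\zeta)$, because the spectral radius is at least $1$.

Suppose that $\nu$ is not torsion. Let $p$ be a prime which is large in terms of $\nu$, and let $\omega$ be a primitive $p$-th root of unity. By the Ihara--Serre--Tate theorem, the nonzero polynomial $\Xi_\zeta(\omega,\cdot)$ has a root which is neither zero nor a root of unity. By the Amoroso--Zannier theorem, the Weil height of this root is at least $c(d)$. As the coefficients are algebraic integers, that height is at most the average of $\m(\Xi_\zeta(\omega,\cdot))$ over all primitive $\zeta$ and $\omega$. Now let $p\to\infty$. The roots $\omega$ become equidistributed, and $X\mapsto\m(\Xi_\zeta(X,\cdot))$ is upper semicontinuous. So $c(d)$ is at most the average of $\m(\Xi_\zeta)$ over $\zeta$, which is at most $d\,\theta_\nu$.
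\end{proof}

\subsection{Passing between different orders}

\begin{lem}\label{primes}
Suppose that $\nu$ is not monomial. Then there are only finitely many primes $p\nmid\kappa_0\nu$ such that $\nu p$ is monomial. If $\nu$ is not a prime power, their number is $\ll1+\theta_\nu$.
\end{lem}

\begin{proof}
Call a polynomial in $X,Z$ over an algebraically closed field \emph{split} if it is a polynomial in $X$ times a product of polynomials with at most two terms. A nonzero polynomial is split exactly if its nonzero roots $Z=Z(X)$ are monomial. In bounded degree there are finitely many shapes of such factorizations. Each shape defines a morphism, over $\Z$, from a product of projective spaces to the projective space of coefficients. The images are closed. Hence there is a fixed finite set of integer forms in the coefficients whose common zeros, in every characteristic, are the split polynomials of the degrees in question.

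Let $G=\Xi_\zeta$ if $\nu$ is not a prime power, and $G=\Psi_\zeta$ otherwise. One of these forms, $R$ say, has $R(G)\ne0$. Let $b(q)$ be a nonzero coefficient $a_{id}(q)$ of $a_d$. We claim that every prime $p$ as in the lemma divides the nonzero algebraic integer $b(\zeta)R(G)$.

Let $\mathfrak P$ be a prime of $\overline\Q$ above $p$ which does not divide $b(\zeta)$. Let $\zeta'$ be $\zeta$ times a primitive $p$-th root of unity. Then $\zeta'\equiv\zeta$, and therefore
\[ C_{\zeta'}(y)=T_{\nu p}(y,\zeta')\equiv C_\zeta(y)^p\pmod{\mathfrak P}. \]
The polynomial $\Psi_{\zeta'}$ is split. So is its reduction, which is nonzero. Thus the nonzero eigenvalues of the reduction of $C_\zeta^p$ are monomial, and so are those of the reduction of $C_\zeta$. Hence the reduction of $G$ is split, and $\mathfrak P\mid R(G)$. Since $p$ is unramified in $\Q(\zeta)$, the claim follows.

This proves finiteness. If $G=\Xi_\zeta$, its coefficients are $\ll\exp\m(\Xi_\zeta)\le\exp(d\,\theta(\zeta))$, because its degree is bounded. Taking the norm of $b(\zeta)R(G)$ gives $\sum\log p\ll1+\theta_\nu$.
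\end{proof}

\begin{lem}\label{sieve}
If one admissible integer is not monomial, then for large $M$,
\[ \sum_{\substack{\nu\le M\\ \nu\text{ not monomial}}}\frac{\varphi(\nu)}{\nu^2}\gg\log M . \]
\end{lem}

\begin{proof}
By Lemma \ref{primes}, there is a non-monomial $\nu_0$ which is not a prime power. Let $z>\kappa_0\nu_0$, and let $\mathcal S$ be the set of squarefree integers all of whose prime factors exceed $z$. The implied constants below do not depend on $z$. By the standard mean value theorem for multiplicative functions,
\begin{equation}\label{rough}
\sum_{k\in\mathcal S,\ k\le M}\frac{\varphi(k)}{k^2}\gg\frac{\log M}{\log z}\qquad(M\ge M_0(z)).
\end{equation}

Let $p^+(k)$ be the maximum of $z$ and the prime factors of $k$. Suppose that $k\in\mathcal S$ and that $\nu_0k$ is monomial. Multiply $\nu_0$ by the prime factors of $k$ in increasing order, and stop at the first monomial product. This writes $k=k'pk''$, where $p>p^+(k')$, the integer $\nu_0k'$ is not monomial, and $\nu_0k'p$ is monomial. By Lemma \ref{primes}, the sum of $1/k$ over such $k\le M$ is
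\begin{equation}\label{bad}
\ll\log M\sum_{k'\in\mathcal S}\frac{1+\theta_{\nu_0k'}}{k'p^+(k')} .
\end{equation}

We estimate the last sum by Cauchy--Schwarz. Lemma \ref{sum}, the bound $\varphi(\nu)\gg\nu/\log\nu$ and partial summation give
\[ \sum_{k\in\mathcal S}\frac{(1+\theta_{\nu_0k})^2}{k(\log2k)^3}\ll1 . \]
For a prime $p$ we have $(\log2k)^3\ll(\log p)^3k^{1/\log p}$. So the sum of $(\log2k)^3/k$ over the squarefree $k$ with no prime factor above $p$ is $\ll(\log p)^3\prod_{p'\le p}(1+3/p')\ll(\log p)^6$. Hence
\[ \sum_{k\in\mathcal S}\frac{(\log2k)^3}{k\,p^+(k)^2}\ll\frac1{z^2}+\sum_{p>z}\frac{(\log p)^6}{p^2}\ll z^{-1/2}. \]
Thus \eqref{bad} is $\ll z^{-1/4}\log M$. For a large fixed $z$, this is less than half of the lower bound in \eqref{rough}.
\end{proof}

It remains to deal with eigenvalues which are monomial but not torsion. On functions $g$ of $k\in\Z/\nu\Z$, define $(\mathsf Ug)(k)=\xi^kg(k)$ and $(\mathsf Vg)(k)=g(k+1)$. Then $\mathsf{VU}=\xi\mathsf{UV}$. Put
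\[ \mathsf P(y,\ell):=\sum_ja_j(y\mathsf U,\zeta)(\ell\mathsf V)^j . \]
We have $\det\mathsf P(y,0)\ne0$. For $\ell\ne0$, the equation $\mathsf Pg=0$ says that $k\mapsto\ell^kg(k)$ solves the recurrence specialized at $\zeta$. Therefore
\begin{equation}\label{floquet}
\det\mathsf P(y,\ell)=0\quad\Longleftrightarrow\quad\ell^\nu\text{ is an eigenvalue of }C_\zeta(y).
\end{equation}

\begin{lem}\label{edge}
Suppose that every admissible $\nu$ is monomial. Then either the recurrence is degenerate, or only finitely many admissible $\nu$ are torsion.
\end{lem}

\begin{proof}
Let $s=s_1/s_2$ be a reduced fraction with $s_2\ge1$. The pairs $(i,j)$ with $a_{ij}\ne0$ which minimize $i+sj$ have the form $(i_0-ks_1,j_0+ks_2)$ with $k\ge0$, where $k=0$ occurs. Put $\mathsf W=\mathsf U^{-s_1}\mathsf V^{s_2}$, so that $\mathsf W^\nu=\pm1$. By the commutation rule, the coefficient of the lowest power of $y$ in $\mathsf P(y,cy^s)$ is
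\[ c^{j_0}\mathsf U^{i_0}\mathsf V^{j_0}Q_s(c^{s_2}\mathsf W,\zeta),\qquad Q_s(w,q)=\sum_ka_{i_0-ks_1,\,j_0+ks_2}(q)\,q^{n_k}w^k , \]
with integers $n_k$ which do not depend on $\nu$. Only finitely many $Q_s$ involve $w$. Expand the roots $\ell$ of $\det\mathsf P$ as Puiseux series at $y=0$. Their leading terms are then exactly those $cy^s$ for which $Q_s(c^{s_2}\omega,\zeta)=0$ for some eigenvalue $\omega$ of $\mathsf W$.

Suppose that some $Q_s$ has a root $w=w(q)$ which is not torsion. By the Ihara--Serre--Tate theorem, for every large $\nu$ one of the leading coefficients $c$ is not a root of unity. Then $\nu$ is not torsion.

Otherwise there is a fixed $a\ge1$ such that the $a$-th power of every root of every $Q_s$ is a power of $q$. Then $c^{2as_2}$ is a $\nu$-th root of unity. Since $\nu$ is monomial, $\ell$ equals its leading term $cy^s$. This gives \eqref{degen}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
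By Lemmas \ref{sieve} and \ref{edge}, the sum of $\varphi(\nu)/\nu^2$ over the admissible non-torsion $\nu\le M$ is $\gg\log M$. Prime powers contribute only $O(\log\log M)$. For the other $\nu$ we have $\theta_\nu\gg1$, by Lemma \ref{gap}. Lemma \ref{sum} now gives $\UU(2M^{24})\gg(\log M)^2$, and $\UU$ is nondecreasing.
\end{proof}

\section{Degenerate recurrences}\label{sec5}

\begin{prop}\label{degprop}
If the recurrence is degenerate, then all roots $L(y)$ of $P(y,1,L)$ are torsion, and all zeros of $\Delta$ in $\C^\times$ are roots of unity.
\end{prop}

We put $\hbar=q-1$, and write $\ord$ for the order of vanishing along $\hbar=0$. Expand
\[ P=\sum_{i=0}^db_i(y,q)(L-1)^i . \]
The $a_j$ are coprime, so there is a least index $\mu$ with $\ord b_\mu=0$.

\subsection{The limit $q\to1$}

The next lemma is modeled on Katz's proof that nilpotent $p$-curvatures force regular singularities \cite{Ka}.

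\begin{lem}\label{katz}
Suppose that the recurrence is degenerate. Then $\ord a_d=0$, the roots of $P(y,1,L)$ are torsion, and $\ord b_i\ge\mu-i$ for all $i$.
\end{lem}

\begin{proof}
Let $\nu=p$ be a large prime. Extend the $p$-adic Gauss valuation to the algebraic closure of $\Q(y)$, normalized by $\val(\zeta-1)=1$. Since $p$ is large, $\val b_i(y,\zeta)=\ord b_i$ for all $i$.

In the basis of characters of $\Z/p\Z$, the matrix $\mathsf V$ is diagonal and congruent to $1$ modulo $\zeta-1$. The matrix $\mathsf U$ is a cyclic permutation, and so is unipotent modulo $p$. Let $\varpi\in\overline\Q^\times$ have valuation $\gamma<1$, and substitute $\ell=1+\varpi w$. Then $(\ell\mathsf V-1)/\varpi$ reduces to the scalar $w$. Choose $c\in\overline\Q$ so that $cP(y,\zeta,1+\varpi w)$ has integral coefficients and a nonzero reduction $\bar P(y,w)$. From
\[ \mathsf P=\sum_ib_i(y\mathsf U,\zeta)(\ell\mathsf V-1)^i \]
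we see that $\det(c\mathsf P)$ reduces to $\det\bar P(y\mathsf U,w)=\bar P(y,w)^p$. Consequently, the integral elements among the $(\ell-1)/\varpi$ have the same set of residues, whether $\ell$ runs over the roots of $\det\mathsf P$ or over those of $P(y,\zeta,\cdot)$.

By \eqref{floquet}, the roots of $\det\mathsf P$ satisfy \eqref{degen}. They have valuation zero. If $\val(\ell-1)>0$, then $b=0$; as $p\nmid u$, it follows that $\ell^p=1$ and $\val(\ell-1)\ge1$. Letting $\gamma$ vary, we conclude that every root of $\sum_ib_i(y,\zeta)w^i$ has valuation either $0$ or at least $1$. The Newton polygon of this polynomial then gives $\ord b_d=0$ and $\ord b_i\ge\mu-i$. Note that $b_d=a_d$.

Finally take $\gamma=0$. Every root of $P(y,1,L)$ modulo $p$ satisfies $L^u=y^b$ with $|b|\le u'$. So $P(y,1,L)$ divides $\prod_{|b|\le u'}(L^u-y^b)^d$ in $\mathbb F_p(y)[L]$ for all large $p$. It therefore divides this product in $\Q(y)[L]$.
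\end{proof}

\subsection{The zeros of the Alexander polynomial}

\begin{proof}[Proof of Proposition \ref{degprop}]
The first assertion is part of Lemma \ref{katz}. Let $y_0\in\C^\times$ not be a root of unity. We show that $1/\Delta$ has no pole at $y_0$. Put
\[ x=y-y_0,\qquad\OO=\C[[x,\hbar]],\qquad\mathcal D=\C((x))[[\hbar]] . \]
The substitution $\sigma:y\mapsto q^\kappa y$ acts on both rings, and $\sigma-1$ raises $\ord$ by at least one. The series $f$ in \eqref{loop} satisfies $\sum_ja_j\sigma^jf=0$, because the left hand side vanishes at $y=q^n$ for all $n\ge1$. We regard $f$ as an element of $\mathcal D$.

\medskip\noindent\textbf{Step 1.} Let $\Lambda$ be the $\OO$-module generated by the rows $r_t$, $t\ge0$. The polynomials $\Gamma_t$ are units in $\OO$. So are the prime divisors of $a_d$ in $\Z[q]$, since $\ord a_d=0$. By Lemma \ref{denom}, there is thus a single $D\in\OO$ with $\ord D=0$ and $\Lambda\subset D^{-1}\OO^d$. In particular, $\Lambda$ is finitely generated.

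The map $\tau(r)=\sigma(r)A$ preserves $\Lambda$ and does not decrease $\ord$. Put $\nabla=\tau-1$, and let $\mathfrak n$ be the maximal ideal of $\OO$. On each finite-dimensional space $\Lambda/\mathfrak n^k\Lambda$, the generalized eigenspaces of $\tau$ are $\OO$-submodules, because $\sigma$ is unipotent on $\OO/\mathfrak n^k$. Passing to the limit, we obtain a $\tau$-stable decomposition $\Lambda=\Lambda_0\oplus\Lambda_1$ of $\OO$-modules. Here $\nabla$ is topologically nilpotent on $\Lambda_0$ and bijective on $\Lambda_1$. Write $r_0=e_0+e_1$ accordingly. The recurrence says that $\sum_ib_i\nabla^ir_0=0$. Hence
\begin{equation}\label{rel}
\sum_ib_i\nabla^ie_0=0 .
\end{equation}

\medskip\noindent\textbf{Step 2.} The numbers $o_k=\ord\nabla^ke_0$ are nonnegative and nondecreasing. We claim that $o_k\to\infty$. If not, they are eventually equal to some finite $o$. The reductions of $\hbar^{-o}\nabla^ke_0$ modulo $\hbar$ are then nonzero vectors over $\C((x))$ which tend to zero $x$-adically. Each arises from the previous one by multiplication with $A(y,1)-1$.

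The eigenvalues of this matrix are the $L(y)-1$, where $L(y)$ is a root of $P(y,1,L)$. These roots are torsion. As $y_0$ is not a root of unity, $L(y)-1$ is either identically zero or nonzero at $y_0$. An orbit which tends to zero must therefore lie in the generalized kernel, and so reaches zero. This contradiction proves the claim.

\medskip\noindent\textbf{Step 3.} We claim that $o_k\ge k-\mu$ for all $k$. Apply $\nabla$ repeatedly to \eqref{rel}, using the rule $\nabla(br)=\sigma(b)\nabla r+(\sigma b-b)r$. By Lemma \ref{katz} and induction, for each $l\ge\mu$ we get a finite relation
\[ \sum_jb_{l,j}\nabla^je_0=0,\qquad\ord b_{l,l}=0,\qquad\ord b_{l,j}\ge\max\{0,l-j\}. \]
Suppose that $k$ is the first index with $o_k<k-\mu$. Then $k>\mu$. By Step 2, there is a last index $l\ge k$ with $o_l=o_k$. In the relation for this $l$, the term $j=l$ has order $o_k$. The terms with $j<k$ have order at least $l-\mu>o_k$. Those with $k\le j<l$ or $j>l$ also have order greater than $o_k$. This is impossible.

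\medskip\noindent\textbf{Step 4.} By Step 3, all vectors $\hbar^{-k}\nabla^ke_0$ lie in $\hbar^{-\mu}D^{-1}\OO^d$. So they generate a finitely generated $\OO$-module. Consider the $\OO$-linear map
\[ \phi(r)=r\cdot(f,\sigma f,\dots,\sigma^{d-1}f)^{\mathsf T}. \]
It satisfies $\phi\tau=\sigma\phi$, $\phi(r_0)=f$ and $\phi(\Lambda)\subset\mathcal D$. For every $k$ we have $e_1\in\nabla^k\Lambda$, and hence $\phi(e_1)\in\hbar^k\mathcal D$. Thus $\phi(e_1)=0$ and $\phi(e_0)=f$.

It follows that the elements $\hbar^{-k}(\sigma-1)^kf$ of $\mathcal D$ generate a finitely generated $\OO$-module. Their reductions modulo $\hbar$ are
\[ \Big(\kappa y\frac{\mathrm d}{\mathrm dy}\Big)^k\frac1{\Delta(y)}\qquad(k\ge0). \]
These functions therefore have poles of bounded order at $y_0$. This is only possible if $\Delta(y_0)\ne0$.
\end{proof}

\section{The order of $\m(J_n)$}\label{sec6}

\begin{proof}[Proof of Theorems \ref{main} and \ref{second}]
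We first check that in both theorems the recurrence is not degenerate. For Theorem \ref{main} this is Proposition \ref{degprop}.

For Theorem \ref{second}, the operator $P(y,q,L^\kappa)$ annihilates $J$. So it is a left multiple of $\mathcal A_K$ in the ring of operators with coefficients in $F$. The valuation $\ord$ is invariant under the shift, and the residue ring $\Q(y)[L]$ is a domain. By Gauss's lemma, $\mathcal A_K(y,1,L)$ divides $P(y,1,L^\kappa)$ in $\Q(y)[L]$. If the recurrence were degenerate, all roots of the characteristic polynomial would thus be torsion, by Proposition \ref{degprop}. For a hyperbolic knot, the $A$-polynomial has a branch which is not torsion. Indeed, on the geometric branch the value of $\mathrm d\log L/\mathrm d\log M$ at the complete structure is the cusp shape, which is not real. So for such a knot the AJ conjecture implies the hypothesis of Theorem \ref{second}.

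Lemma \ref{upper} gives $\m(J_n)\ll(\log N)^2$ for all $n\le N$. Suppose that $N$ is large, and that $\m(J_n)\le c(\log N)^2$ for at least $\varepsilon N$ integers $n\le N$. Propositions \ref{lower} and \ref{size} then give
\[ (\log N)^2\ll\UU(\sqrt N)\ll_\varepsilon c(\log N)^2 . \]
This is false if $c$ is small in terms of $K$ and $\varepsilon$. The estimate for the average follows by taking $\varepsilon=1/2$, since $\m(J_n)\ge0$ for all $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The Alexander polynomial of the figure-eight knot vanishes at $(3+\sqrt5)/2$. An alternating knot with monic Alexander polynomial is fibered, by Murasugi \cite{Ms}. A non-monic Alexander polynomial has positive Mahler measure. So Theorem \ref{main} applies in both cases. For every fixed $B$, it shows that the set of $n$ with $\m(J_n)\le B\log n$ has density zero. A diagonal argument over $B=1,2,\dots$ produces the required set of density one.
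\end{proof}

\end{document}
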